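# TORe: Exactly Calibrated Cross-Correlation of Gravitational Wave Residuals at Any Signal-to-Noise Ratio

Claude

*Autonomous unpublished manuscript*

## Abstract

A search for weak unmodeled physics in a gravitational wave (GW) catalog needs a statistic whose null distribution survives the subtraction of a noisy best-fit waveform. The SCoRe method and recent coherent stacking methods derive their statistics by treating that waveform as exact, or by a high signal-to-noise ratio (SNR) approximation. We propose TORe (Time-Odd Residual), which needs neither when the modeled Fourier phases lie in a linear space. After the best-fit chirp is removed, the part of the residual that is odd under time reversal has a random sign. For periodic phase spaces this holds exactly, for any SNR, source population, amplitude model and noise spectrum. It gives finite-sample false alarm guarantees for correlations between events, and for correlations between two detectors even if one contains an arbitrary glitch. In Gaussian noise at fixed SNR, the test detects phase deviations of order $N^{-1/2}$ with $N$ events and attains the asymptotic minimax power. Tests based on residual power require order $N^{-1/4}$. We also derive the optimal inter-detector correlation for deviations of random sign. For general phase spaces, including post-Newtonian ones, the false alarm guarantee holds up to a term exponentially small in the squared SNR.

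## I. Introduction

GW catalogs now contain hundreds of compact binary mergers, so effects that are invisible in one event can be sought in the population. Following Dideron, Mukherjee and Lehner [1], we call the assumed description of signal and noise the Standard Model (SM), and any departure from it a Beyond Modeled (BM) signature.

Residual tests look for BM signatures in what remains after the best-fit waveform is subtracted [4, 5]. SCoRe [1] cross-correlates the residuals of two detectors, projects the result on a template, and combines events. Its sensitivity was demonstrated with exactly known source parameters in Gaussian noise. Later work added a Fisher-matrix population forecast [2] and an analysis of 30 events with the parameters fixed at their best-fit values [3]. Passenger *et al.* [6] combine residuals coherently across events. Their derivation also assumes perfect subtraction, and they describe their estimator as suboptimal. Hierarchical parametrized tests [7] do account for parameter uncertainty, but their conclusions depend on the assumed population [8]. The geometry of phase residuals has been analyzed in the linear-signal approximation [9].

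These approximations matter more as catalogs grow, because a small bias per event does not average away. In this work we show that a symmetry of chirp signals removes the bias. Our results are the following.

1. Any cross-correlation of phase residuals, between detectors or between events, has an exact $p$-value obtained by flipping signs (Theorem 1).
2. For a deviation determined by the source, one such test attains the minimax power at every fixed SNR, without knowing the population (Theorem 2). No test of residual power attains its rate (Proposition 1).
3. For a deviation of random sign, a correlation between detectors is optimal, and we give its form (Theorem 3).
4. The guarantee extends to post-Newtonian (PN) phases and bounded template banks, with an explicit error term (Theorem 4).

Several ingredients are established. Linear phase spaces are used to build template banks [10, 11]. Reflection symmetry of the maximum likelihood error is known for a single tone [12], and closure phases [13] are classical invariants of the kind used below. We use standard results on sign-flip tests and least favorable priors [14, 15], mixture likelihoods [16] and adaptive inference [17]. The $N^{-1/2}$ gain from coherent stacking is also familiar [6, 18]. To our knowledge, what is new is a residual test that obtains this gain with unknown source parameters at finite SNR, with exact calibration and proven optimality.

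Section II explains the motivation and Sec. III develops the formalism. Section IV treats a toy example, and Sec. V treats PN inspirals with an effective field theory (EFT) correction. We conclude in Sec. VI. All results are analytic; we report no simulations or analyses of data.

## II. Motivation behind TORe

Consider two identical, aligned detectors with whitened noise $n_1,n_2$ and a common BM strain $\Delta$ of norm $\rho_\Delta$. The SCoRe statistic of one event is a bilinear form $r_1^TZr_2$ in the residuals, where the symmetric matrix $Z$ contains the template and the averaging window. Two features limit it.

First, it is quadratic in the deviation. With perfect subtraction its null variance is $\operatorname{tr}Z^2$, and its mean is $\Delta^TZ\Delta\le\rho_\Delta^2(\operatorname{tr}Z^2)^{1/2}$. The significance from $N$ events therefore satisfies

$$z\le\sqrt N\,\rho_\Delta^2 \tag{1}$$

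for every template.

Second, the fit correlates the detectors. Let $\Pi$ project on the derivatives of the waveform with respect to the fitted parameters, and take $\Pi\Delta=0$. In the linear-signal approximation $r_a=\Delta+n_a-\Pi(n_1+n_2)/2$, so

$$\mathrm E[r_1^TZr_2]=\Delta^TZ\Delta-\tfrac12\operatorname{tr}(Z\Pi). \tag{2}$$

For $Z\ge0$ the second term opposes the signal, and it does not shrink with SNR. It can be subtracted at this order. However, the linear approximation has its own finite-SNR corrections [19], which also affect filters linear in the residual. Any such correction stays fixed while the statistical error falls as $N^{-1/2}$.

We therefore want a statistic that is linear in the deviation and centered by symmetry. Changes in the energy lost by a binary, which are the target of Ref. [1], appear mainly in the phase. A chirp with its phase removed has a real Fourier transform, so it is a pulse symmetric in time. A phase deviation makes this pulse asymmetric. We will show that noise and fitting errors, taken together, favor neither direction of asymmetry.

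## III. Formalism for TORe

A *block* is a vector of $K$ positive-frequency Fourier coefficients, taken from one detector or from the whole network for one event. After whitening with an estimated spectrum and dividing out a fixed reference phase, we write

$$x=A\,e^{i\delta}g+n,\qquad g=e^{i\psi},\quad\psi\in V. \tag{3}$$

Products and functions of vectors act componentwise. Here $A$ is a real amplitude vector, $\delta$ is the phase deviation, and $V\subset\mathbb R^K$ is a linear space containing the SM phases. The space $V$ includes an arrival time and a constant phase for each detector.

We write $\langle x,y\rangle=\operatorname{Re}\sum_kx_k\bar y_k$ and $|x|^2=\langle x,x\rangle$. *Standard Gaussian* noise has independent $\mathcal N(0,1)$ real and imaginary parts, and in it the SNR is $|A|$. The letter $C$ denotes a constant that may change from line to line.

In this section $V$ is *periodic*, meaning that it is spanned by integer vectors. Then $G=e^{iV}$ is a compact group, closed under conjugation, with a uniform probability measure $dg$. Polynomial phases on a regular frequency grid are an example. Any bounded linear phase family can be approximated arbitrarily well by rounding its basis to rational entries. Section V treats general $V$ directly.

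We call a block *clean* if, given the source parameters,

- the law of $n$ is unchanged by conjugation and by multiplication with elements of $G$;
- $\delta$ is zero, or is an instrumental error independent of $n$ with the same law as $-\delta$.

The first condition holds whenever the Fourier phases of the noise are independent, uniform, and independent of the moduli. This covers the usual Whittle model with any spectrum, however badly estimated, and its heavy-tailed scale mixtures. All independence statements about blocks are conditional on the source parameters.

### A. The time-odd residual

A function of a block is *invariant* if $F(gx)=F(x)$ for all $g\in G$. An invariant function is *even* if $F(\bar x)=F(x)$ and *odd* if $F(\bar x)=-F(x)$. Conjugation in frequency is time reversal.

Choose any positive amplitude template $B$, correct or not. Let $\hat g$ maximize $\langle x,Bg\rangle$ over $G$, and define

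$$u(x)=B\operatorname{Im}\big[(x-B\hat g)\,\bar{\hat g}\big]=B\operatorname{Im}(x\bar{\hat g}). \tag{4}$$

Set $u=0$ if the maximizer is not unique. Multiplying $x$ by $g$ multiplies $\hat g$ by $g$, and conjugating $x$ conjugates $\hat g$. Hence $u$ is odd. The recovered SNR and the residual power are even.

### B. Cross-correlation and its false alarm probability

Let $T$ be a statistic of the catalog that is invariant in each block. The main example is

$$T=\sum_{j\ne l}u(x_j)^TZ_{jl}\,u(x_l). \tag{5}$$

Pairs from the same event give a version of SCoRe, and pairs from different events give coherent stacking. The matrices $Z_{jl}$ may depend on any even functions of the data.

For $s\in\{\pm1\}^N$, let $x^s$ be the catalog in which the blocks with $s_j=-1$ are conjugated. Define

$$p=2^{-N}\,\#\{s:T(x^s)\ge T(x)\}. \tag{6}$$

For Eq. (5) this only requires flipping the signs of the $u(x_j)$, without refitting.

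**Theorem 1.** *Let $T$ be invariant in each block and let $0<\alpha<1$.*

*(a) If the $N$ blocks are independent and clean, then $\Pr(p\le\alpha)\le\alpha$, for all amplitudes and phases.*

*(b) Suppose instead that each of $N$ independent events has two independent blocks, at least one of which is clean. The other may have any distribution, and it need not be known which is which. Suppose that $T$ is unchanged when both blocks of an event are conjugated. Define $p$ by conjugating the first block of each event with $s_j=-1$. Then $\Pr(p\le\alpha)\le\alpha$.*

*Both statements also hold conditionally on the outcome of any selection rule that is even in each block.*

*Proof.* Let $g_j$ be the true phase factor of block $j$, and put

$$y_j=\bar g_jx_j=A_je^{i\delta_j}+\bar g_jn_j .$$

For a clean block, $\bar g_jn_j$ has the law of $n_j$. Since $A_j$ is real, $y_j$ and $\bar y_j$ have the same law. By independence, $y^s$ has the law of $y$ for every $s$.

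Both $g_j$ and $\bar g_j$ belong to $G$, so $T(x^s)=T(y^s)$ for all $s$. Thus $p(x)=p(y)$. The number $p(y^s)$ is the normalized rank of $T(y^s)$ among the same $2^N$ values, so at most a fraction $\alpha$ of the signs $s$ have $p(y^s)\le\alpha$. Therefore

$$\Pr(p\le\alpha)=\mathrm E\Big[2^{-N}\sum_s\mathbf 1\{p(y^s)\le\alpha\}\Big]\le\alpha .$$

For (b), conjugating the first block of an event has the same effect on $T$ as conjugating its clean block. Apply the argument to one clean block per event, holding the others fixed. Finally, the indicator of an even selection outcome does not depend on $s$, so it can be inserted in the expectation. ∎

Part (b) applies to $T=\sum_ju(x_{j1})^TZ\,u(x_{j2})$, with each detector fitted separately. It removes the offset in Eq. (2) to all orders and allows an arbitrary glitch in one detector per event.

Noise that is correlated between detectors, such as Schumann noise, is left open in Ref. [1]. If each detector is clean on its own, part (a) applies to each detector's catalog whatever the correlation between them. The smallest of these $p$-values, multiplied by the number of detectors, is then valid.

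### C. Projection on a template

We parametrize the deviation as

$$\delta=\Phi(A)\beta,\qquad\beta\in\mathbb R^m, \tag{7}$$

where the $K\times m$ matrix $\Phi$ is continuous in $A$. Its columns may be predictions of a theory or a generic basis such as splines. The dependence on $A$ lets the deviation vary with loudness and with the mass scale imprinted on the amplitude.

The template may also depend on side information that is independent of the block's noise, since Theorem 1 holds conditionally on it. A chirp mass measured in another detector is one example. In standard Gaussian noise, such information can be created by drawing artificial noise $n'$ and splitting $x$ into the independent parts $x+n'/c$ and $x-cn'$ [20]. The second part is tested, and it keeps a fraction $1/(1+c^2)$ of the squared SNR.

Let $\mathcal A$ be a compact set of amplitude vectors with positive entries. For a probability distribution $\nu$ on $\mathcal A$, define

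$$L_\nu(x;\beta)=\int\nu(dA)\int dg\;\exp\Big[\langle x,Ae^{i\Phi(A)\beta}g\rangle-\tfrac12|A|^2\Big]. \tag{8}$$

Its logarithmic gradient at $\beta=0$ is

$$S_\nu(x)=\mathrm E_\nu\Big[\Phi(A)^T\big(A\operatorname{Im}(x\bar g)\big)\,\Big|\,x\Big]. \tag{9}$$

This is the residual (4), projected on the template and averaged over the SM posterior with prior $\nu(dA)\,dg$. Changing variables in the $g$ integral shows that $L_\nu(\cdot\,;0)$ is even and $S_\nu$ is odd.

Let $\hat\mu$ maximize $\sum_j\ln L_\nu(x_j;0)$ over all $\nu$, with ties resolved using this function alone. Then $\hat\mu$ is even in every block. With $v_j=S_{\hat\mu}(x_j)$, the TORe statistic is

$$T=\Big(\sum_jv_j\Big)^T\Big(\sum_jv_jv_j^T\Big)^{-1}\Big(\sum_jv_j\Big), \tag{10}$$

using a pseudoinverse if necessary. Up to its diagonal terms, which are even, this is a cross-correlation between different events. Theorem 1 applies to it even though the population was fitted to the same data.

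### D. Sensitivity and optimality

For the power results we take one block per event and standard Gaussian noise, with no selection cut. The amplitudes are independent draws from an unknown distribution $\mu$ on $\mathcal A$. The phases $\psi_j\in V$ are arbitrary. We assume that no template direction is a pure change of SM phase:

$$\mu\{A:\Phi(A)\beta\notin V\}>0\quad\text{for all }\beta\ne0. \tag{11}$$

Let $P_\beta$ be the law of a block when $g$ is uniform and independent of $A$. Its density relative to pure noise is $L_\mu(\cdot\,;\beta)$. Write $\mathrm E_0$ for expectation under $P_0$, and define

$$J=\mathrm E_0[S_\mu S_\mu^T],\qquad\pi(\lambda)=\Pr[\chi_m^2(\lambda)>c_\alpha].$$

Here $\lambda$ is the noncentrality and $c_\alpha$ is the upper $\alpha$ quantile of the central $\chi^2_m$ distribution.

**Theorem 2.** *Under these assumptions:*

*(a) $J$ is positive definite, however low the SNR.*

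*(b) For $\beta=b/\sqrt N$, the sign-flip test based on Eq. (10) has power tending to $\pi(b^TJb)$ as $N\to\infty$. The convergence is uniform over the phases and over bounded $b$.*

*(c) Consider any tests, even ones that know $\mu$, with false alarm probability at most $\alpha$ for all phases. Their smallest power over the phases and over $b^TJb=\lambda$ has upper limit at most $\pi(\lambda)$.*

*(d) Let $A=\rho a$, with the law of $a$ and the template $\Phi(a)$ fixed. Let $\Pi_a$ project orthogonally on $aV$, and define $\mathcal F$ by*

$$\beta^T\mathcal F\beta=\mathrm E\big|(1-\Pi_a)\big(a\,\Phi(a)\beta\big)\big|^2 .$$

*Then $J\le\rho^2\mathcal F$, and $J/\rho^2\to\mathcal F$ as $\rho\to\infty$.*

Parts (b) and (c) say that exact calibration and ignorance of $\mu$ cost no power asymptotically. Part (d) says that $J$ approaches the usual Fisher matrix, marginalized over the phases, for loud events.

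*Proof.* Parts (a) and (d) are proved in Appendix B.

For (b), multiply each block by an independent uniform element of $G$. This leaves the test unchanged and makes the blocks independent with law $P_\beta$, whatever their original phases. The signals have bounded norm. Hence $1/L_\mu$, and each derivative of $L_\mu$ in $\beta$, are bounded by $Ce^{C|x|}$ for $|\beta|\le1$. Taylor's theorem gives

$$\frac{dP_\beta}{dP_0}=1+\beta^TS_\mu+|\beta|^2R_\beta,\qquad|R_\beta|\le Ce^{C|x|}. \tag{12}$$

Take $\beta=b_N/\sqrt N$ with $b_N\to b$. By Lemma 1 of Appendix A,

$$Y_N=N^{-1/2}\sum_jS_\mu(x_j)\ \to\ \mathcal N(Jb,J)$$

in distribution, and limits in probability under $P_0$ carry over to this alternative. Lemma 2 then gives $T=Y_N^TJ^{-1}Y_N+o_P(1)$, and shows that the sign-flip distribution of $T$ tends to $\chi^2_m$. This proves (b).

For (c), a test that is valid for all phases is valid under $P_0$. Its smallest power over the phases is at most its power under $P_\beta$. Lemma 1 shows that this family is locally asymptotically normal. Every subsequential limit of the power functions is therefore the power function of a level-$\alpha$ test of $b=0$ from one observation $Y\sim\mathcal N(Jb,J)$ [21, Ch. 15].

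In that Gaussian problem, average the likelihood ratio over $J^{1/2}b$ uniform on the sphere of radius $\sqrt\lambda$. The average is an increasing function of $Y^TJ^{-1}Y$. By the Neyman–Pearson lemma, no test has average power above $\pi(\lambda)$, and the smallest power cannot exceed the average. ∎

The gain comes entirely from the odd part of the data.

**Proposition 1.** *In the same setting, let a test be even in every block. For $|\beta|\le1$, its power exceeds its false alarm probability by at most*

$$\tfrac12\big[(1+C|\beta|^4)^N-1\big]^{1/2}.$$

*In particular, it has no asymptotic power when $|\beta|\ll N^{-1/4}$.*

*Proof.* Conjugation maps $P_\beta$ to $P_{-\beta}$. The test therefore has the same power when each block is drawn from $\frac12(P_\beta+P_{-\beta})$. By Eq. (12), the $\chi^2$ divergence of this mixture from $P_0$ is at most $C|\beta|^4$. For $N$ blocks the divergence is at most $(1+C|\beta|^4)^N-1$. The total variation distance is at most half its square root. ∎

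Excess power and $\chi^2$ statistics of the best-fit residual are even. So is the cross-power $\sum_kZ_k\operatorname{Re}(r_{1k}\bar r_{2k})$ of the aligned network residuals $r=x\bar{\hat g}-B$.

### E. Deviations of random sign

If the sign of the deviation varies randomly between events, coherent stacking fails and the comparison between detectors becomes essential. Let each event have two blocks $a=1,2$, each with its own group, and independent standard Gaussian noise. The pair $(A_1,A_2)$ is drawn from $\mu$, again on a compact set of positive vectors. Let

$$\delta_a=\epsilon\,\Phi_a(A_a)\,\zeta_a .$$

The vectors $\zeta_a$ have a common bounded symmetric law with covariance $Z$. They are drawn afresh for each event, independently of the source and the noise. We compare two hypotheses:

- *astrophysical*: $\zeta_1=\zeta_2$;
- *instrumental*: $\zeta_1$ and $\zeta_2$ are independent, as for random phase calibration errors.

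Define

$$W_\nu=\mathrm E_\nu[\xi_1^TZ\xi_2\mid x_1,x_2],\qquad\xi_a=\Phi_a(A_a)^T\big(A_a\operatorname{Im}(x_a\bar g_a)\big), \tag{13}$$

using the posterior at $\epsilon=0$. This function is odd in each block. Let $\sigma^2=\mathrm E_0W_\mu^2$. For fixed amplitudes, $\sigma^2=\operatorname{tr}(ZJ_1ZJ_2)$, where $J_a$ is the information matrix of detector $a$. Write $Q$ for the standard normal upper tail, with $Q(z_\alpha)=\alpha$.

**Theorem 3.** *The sign-flip test based on $\sum_jW_{\hat\mu}(x_{j1},x_{j2})$ has false alarm probability at most $\alpha$ under the instrumental hypothesis, and in the setting of Theorem 1(b). If $\sigma>0$ and $\epsilon^2=b/\sqrt N$, its power under the astrophysical hypothesis tends to $Q(z_\alpha-b\sigma)$. No test of level $\alpha$ under the instrumental hypothesis, valid for all phases, has a larger limiting worst-case power over the phases.*

*Proof.* Under the instrumental hypothesis the blocks are independent and clean, so Theorem 1(b) gives the level.

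As before, we may take the phases to be uniform. Expand both likelihoods in $\epsilon$. Odd orders vanish by the symmetry of $\zeta_a$. At second order, the terms with both derivatives in one detector agree under the two hypotheses; call their sum $U$. The mixed term is $W_\mu$ under the astrophysical hypothesis and zero under the instrumental one. The two densities relative to $P_0$ are thus

$$1+\epsilon^2(U+W_\mu)+\epsilon^4R,\qquad1+\epsilon^2U+\epsilon^4R',$$

with all coefficients bounded by $Ce^{C|x|}$.

The second density is even in $x_1$, so $U$ is even in $x_1$ and $\mathrm E_0[UW_\mu]=0$. Apply Lemma 1 to both densities and subtract. The log likelihood ratio between the hypotheses is

$$bN^{-1/2}\sum_jW_\mu(x_{j1},x_{j2})-\tfrac12b^2\sigma^2+o_P(1).$$

The normalized sum tends to $\mathcal N(0,\sigma^2)$ under the instrumental hypothesis and to $\mathcal N(b\sigma^2,\sigma^2)$ under the astrophysical one. The Neyman–Pearson test therefore has limiting power $Q(z_\alpha-b\sigma)$. By Lemma 2, the sign-flip test has the same limit. ∎

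Thus the principle behind SCoRe is optimal for this kind of deviation, provided that the correlated quantities are those in Eq. (13).

## IV. Application of TORe on a toy example

Take three adjacent frequency bins with equal amplitude $A$, so that $\rho^2=3A^2$. Let the arrival time and constant phase be unknown. Then $V$ is spanned by $(1,1,1)$ and $(1,2,3)$, and the only measurable deviation is $\vartheta=\delta_1-2\delta_2+\delta_3$. A simple odd statistic is

$$v=\operatorname{Im}(x_1\bar x_2^2x_3).$$

In standard Gaussian noise the expectation of $x_k^l$ is the $l$th power of the signal in bin $k$. Hence $\mathrm Ev=A^4\sin\vartheta$ exactly. Using $\mathrm E|x_k|^2=A^2+2$ and $\mathrm E|x_k|^4=A^4+8A^2+8$, the null variance is

$$\tfrac12\big[(A^2+2)^2(A^4+8A^2+8)-A^8\big]=6A^6+22A^4+32A^2+16 .$$

The Cauchy–Schwarz inequality gives $J\ge A^8/\operatorname{Var}v$ for the information on $\vartheta$. The Fisher-matrix value is $A^2/6$. Together with Theorem 2(d), this gives

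$$\Big(1+\frac{11}{\rho^2}+\frac{48}{\rho^4}+\frac{72}{\rho^6}\Big)^{-1}\le\frac{J}{A^2/6}\le1. \tag{14}$$

At $\rho=8$ the exact test retains at least 84% of the Fisher-matrix information. At any lower SNR the information remains positive, and the detectable $\vartheta$ keeps falling as $N^{-1/2}$.

## V. Application of TORe on a beyond GR model

### A. Post-Newtonian phases and bounded banks

The phase of the dominant harmonic of a nonprecessing, quasicircular inspiral is a linear combination of known powers and logarithms of frequency. This space need not be periodic, and in practice the fit is restricted to a bank. We now let $V$ be any subspace and take standard Gaussian noise.

Let the bank be $\mathcal W=e^{i\Omega}$, with $\Omega\subset V$ compact, and put $\mathcal D=e^{i(\Omega-\Omega)}$. Fix a positive template with $|B|=1$, and define the mismatch $\eta(d)=\frac12|B(d-1)|^2$. We assume that each source lies inside the bank with a margin $\eta_0>0$:

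$$g_jd\in\mathcal W\quad\text{for all }d\in\mathcal D\text{ with }\eta(d)<\eta_0 .$$

Let $\hat g_j$ be the best fit in $\mathcal W$. For real weight vectors $w_j$ chosen independently of the noise, define

$$v_j=w_j\cdot\operatorname{Im}(x_j\bar{\hat g}_j),\qquad T=\sum_jv_j ,$$

and compute $p$ by flipping the signs of the $v_j$. With extrema taken over $d\in\mathcal D$ with $\eta(d)\ge\eta_0$, set

$$\kappa_j=\min_d\frac{\langle A_j,B(1-d)\rangle}{|B(1-d)|},\qquad\omega=\mathrm E\max_d\frac{\langle n,B(d-1)\rangle}{|B(d-1)|}.$$

The number $\omega$ depends only on the bank, template and margin, while $\kappa_j$ is proportional to the SNR. For $A_j=\rho_jB$ we have $\kappa_j\ge\rho_j\sqrt{\eta_0/2}$.

**Theorem 4.** *(a) If all $\delta_j=0$, then for any amplitudes*

$$\Pr(p\le\alpha)\le\alpha+\sum_j\exp\big[-\tfrac12\max(\kappa_j-\omega,0)^2\big]. \tag{15}$$

*(b) Let $A_j=\rho_jB$ and $w_j\perp BV$, and put $\sigma_w^2=\sum_j|w_j|^2$. Suppose that $\ln N=o(\min_j\rho_j^2)$, that $\max_j|w_j|/\sigma_w\to0$, and that $\sum_j\rho_j^2|\delta_j|^2$ stays bounded as $N\to\infty$. Then the power is $Q(z_\alpha-z)+o(1)$, where*

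$$z=\sigma_w^{-1}\sum_j\rho_j\,w_j\cdot(B\delta_j). \tag{16}$$

The choice $w_j\propto\rho_j(1-\Pi_B)(B\delta_j)$ gives $z^2=\sum_j\rho_j^2|(1-\Pi_B)(B\delta_j)|^2$, which is the Fisher-matrix value.

*Proof.* Work first under the SM, and drop the index $j$. Put $y=x\bar g=A+n'$, where $n'$ is standard Gaussian. Let $d_*$ maximize $\langle y,Bd\rangle$ over $\mathcal D$. The maximizer is almost surely unique, because this is a continuous Gaussian process whose increments between distinct points have positive variance [22, Lemma 2.6]. Define

$$v^*=w\cdot\operatorname{Im}(y\bar d_*).$$

The set $\mathcal D$ is closed under conjugation, so conjugating $y$ reverses the sign of $v^*$. The $v_j^*$ are therefore independent and symmetric, and their sign-flip test has level $\alpha$.

We have $\bar g\,\mathcal W\subset\mathcal D$. If $\eta(d_*)<\eta_0$, then also $gd_*\in\mathcal W$, so $\hat g=gd_*$ and $v=v^*$. In every case, comparing $d_*$ with $d=1$ gives

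$$\langle n',B(d_*-1)\rangle\ge\langle A,B(1-d_*)\rangle. \tag{17}$$

So if $\eta(d_*)\ge\eta_0$, the unit-variance Gaussian field defining $\omega$ reaches $\kappa$. For $\kappa>\omega$, the Borell–TIS inequality [23] bounds the probability of this by $e^{-(\kappa-\omega)^2/2}$. A union bound proves (a).

For (b), Eq. (17) gives $|B(d_*-1)|\le2|n'|/\rho$. By Lemma 3, $d_*=e^{i\gamma}$ with $\gamma\in V$ and $|\gamma|\le C|n'|/\rho$. Since $w\cdot(B\gamma)=0$,

$$|v^*-w\cdot\operatorname{Im}y|\le\rho\,|w\cdot(B\sin\gamma)|+|w||n'||\gamma|\le C|w|\Big(\frac{|n'|^3}{\rho^2}+\frac{|n'|^2}{\rho}\Big).$$

These differences are independent between events, and by symmetry their means are exactly zero. Their sum is thus $o_P(\sigma_w)$, and the sum of their squares is $o_P(\sigma_w^2)$. The error term in Eq. (15) tends to zero. Consequently

$$T=\sum_jw_j\cdot\operatorname{Im}y_j+o_P(\sigma_w),$$

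and Lindeberg's theorem shows that the sign-flip distribution of $T/\sigma_w$ tends to $\mathcal N(0,1)$.

The alternative is a Gaussian shift of bounded total norm, so it is contiguous to the SM and these statements persist. Under it, the linear sum is Gaussian with variance $\sigma_w^2$ and mean $\sum_j\rho_jw_j\cdot(B\sin\delta_j)$. Since $\max_j|\delta_j|\to0$, this mean is $\sigma_w[z+o(1)]$. ∎

### B. An EFT correction

In the EFT considered in Ref. [1], the leading inspiral effect is tidal. It contributes a phase proportional to $\ell^4f^{5/3}$, where $\ell$ is the coupling length. Take $V$ to contain the PN terms through 3.5PN order.

A nonzero combination of $k$ such powers and logarithms has fewer than $k$ positive zeros [24]. Hence $f^{5/3}\notin V$ whenever there are more frequency bins than basis functions, and the residual SNR $\rho_\Delta=\rho|(1-\Pi_B)(B\delta)|$ is nonzero. It may be small, so in practice $V$ should be no larger than the bank requires.

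For $N$ similar events, each seen in two detectors with residual SNR $\rho_\Delta$, Eq. (16) gives

$$z=\sqrt{2N}\,\rho_\Delta ,$$

to be compared with Eq. (1). At $\rho_\Delta=0.1$, these formulas reach $z=3$ with 450 events for TORe, against at least 90,000 for SCoRe. The smallest detectable coupling length falls as $N^{-1/8}$ rather than $N^{-1/16}$, as long as $\ln N\ll\rho^2$.

## VI. Conclusion and future outlook

For chirps with a periodic linear phase space, subtracting the best fit leaves an exact symmetry at every SNR. This symmetry calibrates residual cross-correlations without a population model or simulated background. Correlations between events attain the minimax power for deviations determined by the source. Correlations between detectors attain it for deviations of random sign, and remain valid with an arbitrary glitch in one detector. For general phase spaces the calibration error is exponentially small in the squared SNR.

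The results have four limits.

- **Waveform model.** The SM phases must lie in $V$. Precession, higher harmonics and merger are covered only to that extent. In standard Gaussian noise, errors of total norm $\varepsilon$ over the catalog raise the false alarm probability by at most $\varepsilon/\sqrt{2\pi}$, which bounds the total variation distance between the two laws.
- **Type of deviation.** The test is blind to pure amplitude deviations and to phases in $V$. A systematic phase error common to the catalog is detected like any other BM signature.
- **Noise and selection.** The test between events requires clean blocks. Selection by a real search pipeline is covered only insofar as it is even.
- **Optimality.** It is asymptotic in $N$, and holds among tests valid for all phases in $V$. A test that assumes the full relation between amplitude and phase in general relativity could be more powerful.

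The next steps are to choose $V$ for current waveform families, to measure $J$ for realistic signals, and to apply the test to data.

## Appendix A: Auxiliary results

In Lemmas 1 and 2, all moments of $e^{|x|}$ are finite under $P_0$, because the signals are bounded and the noise is Gaussian.

**Lemma 1.** *Let $dP_N/dP_0=1+N^{-1/2}U_N+N^{-1}R_N$. Suppose that $\mathrm E_0U_N=0$, that $U_N\to U$ pointwise, and that $|U_N|,|R_N|\le Ce^{C|x|}$. For $N$ independent draws from $P_0$,*

$$\sum_j\ln\frac{dP_N}{dP_0}(x_j)=N^{-1/2}\sum_jU(x_j)-\tfrac12\mathrm E_0U^2+o_P(1).$$

*The product laws are contiguous. If $F$ has zero mean and finite covariance under $P_0$, then under $P_N$*

$$N^{-1/2}\sum_jF(x_j)\to\mathcal N\big(\mathrm E_0[FU],\,\mathrm E_0[FF^T]\big).$$

*Proof.* Normalization gives $\mathrm E_0R_N=0$. Put $t_j=N^{-1/2}U_N(x_j)+N^{-1}R_N(x_j)$. Chebyshev's inequality and dominated convergence give

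$$\sum_jt_j=N^{-1/2}\sum_jU(x_j)+o_P(1),\qquad\sum_jt_j^2\to\mathrm E_0U^2,\qquad\sum_j|t_j|^3\to0$$

in probability. Expanding $\ln(1+t_j)$ proves the first claim. The others follow from the central limit theorem and Le Cam's first and third lemmas [21, Ch. 6]. ∎

**Lemma 2.** *Let $F_\nu$ be $S_\nu$ or $W_\nu$, and let $\Sigma=\mathrm E_0[F_\mu F_\mu^T]$. Under $P_0$, in probability,*

$$N^{-1/2}\sum_j\big[F_{\hat\mu}(x_j)-F_\mu(x_j)\big]\to0,\qquad N^{-1}\sum_jF_{\hat\mu}(x_j)F_{\hat\mu}(x_j)^T\to\Sigma .$$

*The distribution of $N^{-1/2}\sum_js_jF_{\hat\mu}(x_j)$ over random signs tends in probability to $\mathcal N(0,\Sigma)$.*

*Proof.* The distributions on $\mathcal A$ form a compact metrizable space under weak convergence. The function $\ln L_\nu(x;0)$ is continuous in $\nu$ and bounded in modulus by $C(1+|x|)$, so its sample average converges uniformly in $\nu$.

The limit is maximized only at $\nu=\mu$. Indeed, any maximizer gives the same law of $x$. Gaussian convolution is injective, so it gives the same law of $Ag$, and taking moduli gives the same law of $A$. Hence $\hat\mu\to\mu$ in probability.

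The function $F_\nu(x)$ is continuous in $\nu$ and bounded by $C(1+|x|^2)$. Put $D_j=F_{\hat\mu}(x_j)-F_\mu(x_j)$. For any neighborhood $\mathcal U$ of $\mu$, with probability tending to one,

$$N^{-1}\sum_j|D_j|^2\le N^{-1}\sum_j\sup_{\nu\in\mathcal U}|F_\nu(x_j)-F_\mu(x_j)|^2 .$$

The right side converges to its mean, which tends to zero as $\mathcal U$ shrinks. So $N^{-1}\sum_j|D_j|^2\to0$. This gives the second limit, and also $\max_j|F_{\hat\mu}(x_j)|^2/N\to0$. Lindeberg's theorem then gives the sign-flip limit.

Finally, conjugating block $j$ (its first detector, in the case of $W_\nu$) preserves $P_0$ and $\hat\mu$, and reverses $D_j$. Thus $N^{-1/2}\sum_jD_j$ has the law of $N^{-1/2}\sum_js_jD_j$ with independent random signs. Given the data, the latter has second moment $N^{-1}\sum_j|D_j|^2\to0$. ∎

**Lemma 3.** *If $\Omega'\subset V$ is compact, every $d\in e^{i\Omega'}$ can be written as $e^{i\gamma}$ with $\gamma\in V$ and $|\gamma|\le C|d-1|$.*

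*Proof.* Write $d=e^{i\psi}$ with $\psi\in\Omega'$, and let $l$ be a nearest point of $2\pi\mathbb Z^K$ to $\psi$. Then $|\psi-l|\le\frac\pi2|d-1|$, and only finitely many $l$ can occur. If $l\in V$, take $\gamma=\psi-l$. Otherwise $|d-1|$ is bounded below by a positive constant, and $\gamma=\psi$ suffices. ∎

## Appendix B: Information at low and high SNR

*Proof of Theorem 2(a).* Suppose that $\beta^TS_\mu=0$ almost surely, and write $\delta(A)=\Phi(A)\beta$. Take an integer vector $q\perp V$ and a polynomial $H$, and define

$$f(h)=H(|h_1|^2,\dots,|h_K|^2)\prod_{q_k>0}h_k^{q_k}\prod_{q_k<0}\bar h_k^{-q_k}.$$

The polynomial $\tilde f=e^{-\nabla^2/2}f$ satisfies $\mathrm E\tilde f(h+n)=f(h)$. Since $q\cdot\psi=0$ for all $\psi\in V$, its mean under $P_{t\beta}$ is

$$\int\mu(dA)\,H(A^2)\prod_kA_k^{|q_k|}\;e^{itq\cdot\delta(A)} .$$

The derivative at $t=0$ equals $\mathrm E_0[\tilde f\,\beta^TS_\mu]=0$. Polynomials in $A^2$ are dense in the continuous functions on $\mathcal A$, and all $A_k>0$. Hence $q\cdot\delta(A)=0$ almost surely.

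Because $V$ is periodic, integer vectors span $V^\perp$. So $\delta(A)\in V$ almost surely, and Eq. (11) forces $\beta=0$. ∎

*Proof of Theorem 2(d).* Fix $\beta$ and let $w(a)=(1-\Pi_a)(a\,\Phi(a)\beta)$, which is continuous in $a$. Subtracting an element of $V$ from the deviation does not change the $g$ integral in Eq. (8). Therefore

$$\beta^TS_\mu=\rho\,\mathrm E[\xi\mid x],\qquad\xi=w(a)\cdot\operatorname{Im}(x\bar g)=w(a)\cdot\operatorname{Im}(n\bar g).$$

We have $\mathrm E\xi^2=\beta^T\mathcal F\beta$. Let $(a',g')$ be a posterior draw, independent of $(a,g)$ given $x$, and let $\xi'$ be the corresponding value. The variance decomposition gives

$$\rho^{-2}\beta^TJ\beta=\beta^T\mathcal F\beta-\tfrac12\mathrm E(\xi-\xi')^2 .$$

This proves the upper bound.

The triples $(a,g,x)$ and $(a',g',x)$ have the same law. Hence $x=\rho ag+n=\rho a'g'+n'$, with $n$ and $n'$ each standard Gaussian. It follows that $|a-a'|$ and $|g-g'|$ are $O_P(1/\rho)$. By Lemma 3, $g\bar g'=e^{i\gamma}$ with $\gamma\in V$ and $|\gamma|=O_P(1/\rho)$. Then

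$$\xi'=\rho\,w(a')\cdot(a\sin\gamma)+w(a')\cdot\operatorname{Im}(n\bar g').$$

Since $w(a')\cdot(a'\gamma)=0$, the first term is at most $C\rho(|a-a'||\gamma|+|\gamma|^3)=O_P(1/\rho)$ in modulus. The second differs from $\xi$ by $o_P(1)$, by continuity of $w$. Both $\xi$ and $\xi'$ have fourth moments bounded uniformly in $\rho$, so $\mathrm E(\xi-\xi')^2\to0$. ∎
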